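# Existence and Profile of Quasi-Scarred Resonances in a Spiral-Shaped Microcavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly deformed spiral-shaped dielectric microcavity has *quasi-scarred resonances*: exact modes that concentrate on a polygon near which there is no periodic orbit. If the polygon meets the boundary at the critical angle, as the triangle does for $n=2$, we determine the intensity of every resonance in a band of decay rates. If the polygon is leaky, as the star is for $n=3$, we derive the profile and the bouncing positions with no fitted parameter. The results are short-wavelength limits in which the notch is smaller than the wavelength.

---

A scar is an enhancement of a wave function along an unstable periodic orbit [1]. Scars are common in dielectric microcavities, where they govern directional emission [2]. These cavities also lose energy by refraction, and the loss can produce patterns that no periodic orbit explains.

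The standard example is the spiral used by Chern *et al.* for unidirectional lasing [3],

$$r(\phi)=R\Big(1+\frac{\epsilon}{2\pi}\phi\Big),\qquad 0\le\phi<2\pi, \tag{1}$$

closed by a radial notch. Lee *et al.* [4] found numerically that many of its resonances are triangles for refractive index $n=2$ and stars for $n=3$, although there are no such orbits. They called these resonances quasi-scarred, and reproduced the bouncing positions by an interference rule with a fitted correction. The patterns were later seen in experiment [5] and in other shapes [6].

Several explanations have followed. Triangular orbits appear when Fresnel filtering is added to the ray dynamics [7], and polygonal patterns arise from mixing of nearly degenerate modes [8]. Wiersig *et al.* [9] found that the resonances form nonorthogonal copropagating pairs and conjectured that this is generic. Boundary perturbation theory describes such pairs for small deformations [10]. Most recently, Ryu *et al.* [11] traced the accumulation of resonances at the critical line to momentum drift combined with refractive loss, in analogy with the Hatano–Nelson chain [12]. Their argument uses a lattice model and numerical statistics, and it concerns the momentum rather than the position of the polygon. To our knowledge, neither the existence of quasi-scars nor their profile has been proved.

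In this Letter, we prove both for the wave equation of the spiral, in two limits with $\epsilon\to0$ and $kR\to\infty$. The number of disk modes mixed by the deformation diverges in both limits. An exact sum rule fixes the relative weight of the two senses of rotation. We take $R=1$ and TM polarization.

We begin with the rays. Consider a ray with unit direction $\mathbf d$ that hits the curved part of the boundary, with outer normal $\boldsymbol\nu$. The reflection increases its angular momentum by

$$\frac{2(\mathbf d\cdot\boldsymbol\nu)\,rr'}{\sqrt{r^2+r'^2}}>0 .$$

Hence every periodic orbit meets the notch, as noted in [4].

Fix coprime integers $0<l<q/2$ and put

$$T=2\pi/q,\qquad \beta=\pi l/q,\qquad p=\cos\beta .$$

Let $P(\phi)$ be the regular polygon whose vertices lie on the unit circle at the angles $\phi,\phi+T,\dots$ and are joined in steps of $l$. The sine of its incident angle is $p$. The triangle is $(q,l)=(3,1)$ and the star is $(5,2)$. For $0<\phi<T$ the polygon avoids the notch, so no spiral with $\epsilon>0$ has a periodic orbit near it. In the disk all orientations $\phi$ are equivalent, and the question is whether a spiral mode selects one.

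A resonance of the cavity $\Omega$ is a number $k$, with $\gamma=-\operatorname{Im}k>0$, for which

$$\nabla^2\psi+k^2[1+(n^2-1)\mathbf 1_\Omega]\psi=0 \tag{2}$$

has a nonzero outgoing solution $\psi\in H^2_{\rm loc}$. We say that a sequence of modes has *orientation densities* $\rho_\pm$ if the normalized intensity $|\psi|^2$ in $\Omega$ converges weakly to a multiple of

$$\sum_\pm\int_0^T\rho_\pm(\phi)\,\nu_\pm^\phi\,d\phi .$$

The term $+$ comes from the counterclockwise part of $\psi$ and the term $-$ from the clockwise part. The measure $\nu_\pm^\phi$ is arc length on $P(\phi)$ with weight $e^{2n\gamma\ell}$, where $\ell$ is the distance travelled from the last vertex and $\gamma$ takes its limiting value. The weight is one if $\gamma\to0$.

Our first result concerns critical polygons, such as the triangle for $n=2$.

**Theorem 1.** *Let $n=1/p$. Fix $\delta>0$, $0<a_1<a_2$ and $C_0\ge\pi/\sqrt{n^2-1}$. Let $K\to\infty$ with*

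$$K^{-5/3+\delta}\le\epsilon\le K^{-5/4-\delta}.$$

*Consider the band of $k$ defined by*

$$|\operatorname{Re}k-K|\le C_0,\qquad a_1\le a\le a_2,\qquad a=\frac{2\epsilon}{\pi(n^2-1)^4\gamma^5}. \tag{3}$$

*(i) Every resonance in the band equals $(1-\epsilon/2)k_d+o(\gamma^2)$ for some resonance $k_d$ of the unit disk. Conversely, each $k_d$ in the band gives exactly two such resonances, both simple. The band contains at least $cK\epsilon^{2/5}$ resonances.*

*(ii) Every sequence of resonances in the band along which $a$ converges has orientation densities*

$$\rho_\mp(\phi)=\exp[\pm a\,\phi(T-\phi)]. \tag{4}$$

The clockwise density is a Gaussian of variance $1/2a$ centered at $\phi=\pi/q$. It equals the counterclockwise density at the notch and exceeds it elsewhere. Since $a_1$ and $a_2$ are arbitrary, they may be sent to infinity sufficiently slowly with $K$. Then **every mode in the band concentrates on the single polygon $P(\pi/q)$ and circulates clockwise**.

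The proof also shows that the two modes of a pair have normalized overlap at least

$$\frac{\int(\rho_--\rho_+)\,d\phi}{\int(\rho_-+\rho_+)\,d\phi}-o(1).$$

This tends to one as $a\to\infty$, which establishes the conjecture of [9] for these modes.

The constant $a$ has a ray interpretation, which the proof does not use. Let $t\ll1$ be the cosine of the refraction angle and $s=\sqrt{n^2-1}$. At each bounce, a clockwise ray loses the fraction $4t/s$ of its intensity, $t$ grows by $s\epsilon/\pi t$, and the polygon turns by $t^2/s$. The intensity, compensated for the overall decay, peaks at $t=s^2\gamma$. Expanding about this peak gives the Gaussian (4). The drift and loss of [11] thus localize the orientation as well, through the square-root onset of the Fresnel loss.

We next consider the bouncing positions of leaky polygons. Suppose $\mu=np<1$, and put

$$t=\sqrt{1-\mu^2},\quad s=\sqrt{n^2-\mu^2},\quad \gamma_0=\frac1s\operatorname{artanh}\frac ts,\quad b=\mu\Big(\frac1t-\gamma_0\Big).$$

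Define also

$$V_q(\phi)=\frac12+\frac{\phi-T/2}{2\pi}.$$

The mean radius (1) at the $q$ vertex angles of $P(\phi)$ is $1+\epsilon V_q(\phi)$.

**Theorem 2.** *Let $n\ge5/4$, $np<1$ and $0<\phi_*<T$. There is a sequence of disk resonances $k_d$, with $K=\operatorname{Re}k_d\to\infty$ and angular momentum $\mu K+O(1)$, and a sequence $\epsilon\to0$ with $\epsilon K^2\to\infty$, such that the following holds. The spiral has a pair of resonances, counted with multiplicity, at*

$$k=k_d\,[1-\epsilon V_q(\phi_*)+o(\epsilon)]. \tag{5}$$

*All their modes have orientation densities*

$$\rho_\mp(\phi)=\frac{e^{\pm2b\phi}}{\sqrt{\phi_*-\phi}}\quad(0<\phi<\phi_*),\qquad \rho_\mp(\phi)=0\quad(\phi_*<\phi<T). \tag{6}$$

The pattern peaks on $P(\phi_*)$. By (5), the wavenumber times the perimeter of the corresponding polygon in the spiral is constant. This is an interference condition of the kind postulated in [4], now without a fitted correction. For the star at $n=3$ the formula gives $b\simeq2.43$.

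As $n\uparrow1/p$ we have $b\to\infty$ and $\gamma_0\to0$. A diagonal sequence therefore gives **modes that concentrate on a triangle, or a star, of any prescribed orientation**.

We turn to the proofs. Throughout, $|k-K|$ is bounded and $\kappa=\epsilon K$ satisfies $K^{-1}\lesssim\kappa\lesssim K^{-1/4}$. The constants in $\lesssim$ and $\asymp$ do not depend on $K$, $k$ or $m$. With $H_m=H_m^{(1)}$, define

$$L_m=\frac{nkJ_m'(nk)}{J_m(nk)},\qquad N_m=\frac{kH_m'(k)}{H_m(k)},\qquad \lambda_m=\frac{L_m-N_m}{(n^2-1)K}.$$

These are even in $m$, and the disk resonances are the zeros of $\lambda_m$. We use three standard facts [13].

(F1) Uniformly in $m$, $N_m=i\sqrt{K^2-m^2}+o(K+|m|)$. For $|m|>K$ the leading term means $-\sqrt{m^2-K^2}$. For $|m|\ge2nK$ we have $L_m\sim\sqrt{m^2-n^2K^2}$, and hence $|\lambda_m|\gtrsim|m|/K$.

(F2) For $0\le m\le(nr-c)K$,

$$J_m(nkr)=\sqrt{2/\pi}\,(n^2k^2r^2-m^2)^{-1/4}\,[\cos\Phi_m(r)+O(1/K)],$$

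$$\Phi_m(r)=\sqrt{n^2k^2r^2-m^2}-m\arccos\frac m{nkr}-\frac\pi4 .$$

The derivative has the corresponding expansion. With $\Phi_m=\Phi_m(1)$, it gives $L_m=-\sqrt{n^2k^2-m^2}\tan\Phi_m+O(1)$ when $\cos\Phi_m$ is not small. For $K-m\gg K^{1/3}$,

$$N_m=i\sqrt{k^2-m^2}\,\big[1+O\big(K^2(K^2-m^2)^{-3/2}\big)\big].$$

These are the first terms of Debye's complete asymptotic series. Across the caustic, $|J_m(nkr)|^2\lesssim K^{-1}|r-m/nK|^{-1/2}$ for $m\asymp K$.

(F3) For real $k$, $\operatorname{Im}N_m=2/(\pi|H_m(k)|^2)$. It decreases with $|m|$, by Nicholson's formula.

Green's identity and Bessel's equation also give the exact relations

$$\operatorname{Im}L_m=2n^2\gamma\operatorname{Re}k\int_0^1\Big|\frac{J_m(nkr)}{J_m(nk)}\Big|^2r\,dr>0, \tag{7}$$

$$\frac{d\lambda_m}{dk}=-\frac kK-\frac{\lambda_m(L_m+N_m)}k. \tag{8}$$

In particular, $d\lambda_m/dk=-1+O(|\lambda_m|+1/K)$ whenever $|\lambda_m|\le1$ and $|m|\le2nK$.

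We first reduce (2) to the unit circle. Let $f=\psi|_{r=1}$, and let subscripts denote angular Fourier coefficients. On the annulus $1\le r\le1+\epsilon$ we use the norms

$$\|\psi\|^2=\frac1\epsilon\int\sum_m|\psi_m|^2dr,\qquad \|\psi\|_1=\sum_m\sup_r|\psi_m| .$$

For functions of $\phi$ alone these are the $\ell^2$ and $\ell^1$ norms. Let $\chi$ be the indicator of $\Omega$ in the annulus. Its radial average is the sawtooth $V(\phi)=\phi/2\pi$. Put $h_m(r)=H_m(kr)/H_m(k)$ and $(hf)_m=h_mf_m$.

**Lemma 1.** *The resonances are the values of $k$ at which*

$$\lambda_mf_m=\kappa g_m,\qquad g=G(k)f, \tag{9}$$

*has a nonzero solution. The operator $G$ is uniformly bounded on $\ell^2$, holomorphic in $k$, and symmetric for the bilinear form $(f,f')=\sum f_mf'_{-m}$. Moreover,*

$$|h_m|\lesssim1,\qquad |h_m-1|\lesssim\epsilon(K+|m|),\qquad \|\psi-hf\|_1\lesssim\kappa^2\log K\,\|f\|_1. \tag{10}$$

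*If $\|f\|=1$ and $\|\lambda f\|\lesssim\kappa$, then the part of $g-Vf$ with $|m|\le2nK$ has norm $O(\kappa)$.*

*Proof.* The bounds on $h_m$ follow from $rh_m'=N_m(kr)h_m$, since $\operatorname{Re}N_m\le CK$ and $|N_m|\lesssim K+|m|$ by (F1).

Write $\psi=hf+w$. Then $w$ vanishes at $r=1$, is outgoing at $r=1+\epsilon$, and solves

$$-(\nabla^2+k^2)w=F,\qquad F=(n^2-1)k^2\chi\psi .$$

Multiply the $m$th radial equation by $r\bar w_m$, integrate, and take the real part. Poincaré's inequality bounds the $k^2$ term by $C\kappa^2\int|w_m'|^2$. The outer boundary term is at most $C\kappa\int|w_m'|^2$. Both can be absorbed, so

$$\int\big[|w_m'|^2+(\epsilon^{-2}+m^2)|w_m|^2\big]dr\lesssim\int|F_mw_m|\,dr .$$

This gives $\|w\|\lesssim\kappa^2\|\psi\|$. Together with $\sup|w_m|^2\le2\int|w_mw_m'|$, it also gives

$$\sup|w_m|\lesssim\kappa^2(1+\epsilon^2m^2)^{-3/4}\sup|(\chi\psi)_m| .$$

Since $|\chi_j|\lesssim1/(1+|j|)$, summation over $m$ yields $\|w\|_1\lesssim\kappa^2\log K\,\|\psi\|_1$. Thus $w$ is determined by $f$ through a Neumann series that converges in both norms. This proves (10).

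Green's identity with $h_m$ gives $w_m'(1)=\int h_mF_m\,r\,dr$. Matching to the interior, $\psi_m'(1)=L_mf_m$, gives (9) with

$$g_m=\frac{k^2}{K^2\epsilon}\int_1^{1+\epsilon}h_m\,(\chi\psi)_m\,r\,dr .$$

Boundedness and holomorphy follow from the series. Symmetry follows from that of the Green function for $w$.

Finally, for $|m|\ge2nK$, (F1) gives $\epsilon|mf_m|\lesssim\kappa|\lambda_mf_m|$. Under the last hypotheses we therefore have $\|\psi-f\|\lesssim\kappa$. For $|m|\le2nK$ we have $h_mrk^2/K^2=1+O(\kappa)$, and the claim follows. ∎

The operator $\lambda-\kappa G$ is Fredholm of index zero from the space $\sum m^2|f_m|^2<\infty$ to $\ell^2$. We count multiplicities as roots of this family. By the Gohberg–Sigal theorem [14], the total multiplicity inside a contour is unchanged by any continuous deformation of the family that keeps it invertible on the contour.

The next lemma is a Rellich-type identity. It expresses the fact that rotating the cavity does not move a resonance.

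**Lemma 2.** *Every resonant mode satisfies the following identity, without complex conjugation:*

$$\int_1^{1+\epsilon}\Big[\psi(r,0)^2-\psi\Big(r,\frac{2\pi(r-1)}\epsilon\Big)^2\Big]r\,dr=0 .$$

*If $\psi=F(\phi)+o(1)$ uniformly in the annulus, with $F$ bounded, then*

$$F(0)^2=\frac1{2\pi}\int_0^{2\pi}F^2\,d\phi+o(1). \tag{11}$$

*Proof.* Multiply (2) by $\partial_\phi\psi$ and integrate over a large disk. After Green's formula, the gradient term and the term $k^2\psi\,\partial_\phi\psi$ are angular derivatives, so they integrate to zero. The boundary term is proportional to $\sum mN_m\psi_m\psi_{-m}$, with $N_m$ evaluated at the outer radius. It vanishes because $N_m$ is even in $m$.

What remains is $\int_\Omega\partial_\phi(\psi^2)=0$. Integrating in $\phi$ gives the identity, and dividing by $\epsilon$ gives (11). ∎

We will split the boundary field as

$$f=f^\sharp+f^\flat,\qquad f^\sharp=e^{im_0\phi}U_++e^{-im_0\phi}U_- . \tag{12}$$

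Here $f^\sharp$ contains exactly the modes $\pm(m_0+j)$ with $j\in q\mathbb Z$ and $|j|\le M$. The envelopes $U_\pm$ have period $T$. On such envelopes, $V$ followed by projection onto the frequencies $q\mathbb Z$ acts as multiplication by $V_q$.

**Lemma 3.** *Let $f$ solve (9) with $\|f\|=1$. Suppose that*

$$\lambda_{m_0},\qquad \frac{M^2}K,\qquad M\Big(\frac{m_0}K-np\Big),\qquad \frac{(\kappa+\|f^\flat\|)\|f^\flat\|}\gamma$$

*all tend to zero, and that $|U_\pm|^2\to\rho_\pm$ uniformly. Then the modes have orientation densities $\rho_\pm$.*

*Proof.* In the unit disk, $\psi=\sum f_me^{im\phi}J_m(nkr)/J_m(nk)$. By (7) and (F1), the squared norm of the $m$th basis function is $O((1+|\lambda_m|)/\gamma)$. Since $\|\lambda f\|\lesssim\kappa$, the contribution of $f^\flat$ tends to zero. The annulus contributes $O(\epsilon)$.

For the retained modes, (F2) gives, uniformly for $r\ge p+c$,

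$$\Phi_{m_0+j}(r)=\Phi_{m_0}(r)-j\arccos(p/r)+o(1).$$

We have $j\beta\in\pi\mathbb Z$, and $\cos\Phi_{m_0}$ is bounded away from zero because $\lambda_{m_0}\to0$. Put $\alpha(r)=\beta-\arccos(p/r)$. Up to a common constant and an $o(1)$ error in $L^2$, the two parts of $\psi$ are

$$\frac{e^{\pm im_0\phi}}{(r^2-p^2)^{1/4}}\Big[e^{i\Phi_{m_0}(r)}U_\pm(\phi\pm\alpha)+e^{-i\Phi_{m_0}(r)}U_\pm(\phi\mp\alpha)\Big].$$

The cross terms in $|\psi|^2$ oscillate at a rate of order $K$, while the envelopes vary at a rate at most of order $M$. These terms therefore vanish weakly.

The point $(r,\phi)$ lies on the polygons $P(\phi\pm\alpha)$. Arc length along a side is $r\,dr/\sqrt{r^2-p^2}$, and $\operatorname{Im}\Phi_{m_0}(r)\to-n\gamma\sqrt{r^2-p^2}$. So the remaining terms give the measures $\nu_\pm^\phi$. By the last bound in (F2), the region $r<p+c$ carries intensity $O(\sqrt c)$, and we let $c\to0$. ∎

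We now take $n=1/p$, so that $s^2=n^2-1$. For $k$ in the band (3), put

$$\sigma=Kγ^3,\qquad \eta=K\gamma^4,\qquad M=c_0K\gamma^2,$$

with $c_0$ small and fixed. Since $\gamma^5\asymp\epsilon$, both $1/\sigma$ and $\eta$ are bounded by negative powers of $K$. Also $\kappa\asymp\sigma\gamma^2=\eta\gamma$.

**Lemma 4.** *Suppose $m_0\ge0$ and $|\lambda_{m_0}(k)|\lesssim\kappa$. Then $t=\sqrt{1-m_0^2/K^2}$ satisfies $t=s^2\gamma(1+o(1))$, and the following hold.*

*(a) For $j\in q\mathbb Z$ with $|j|\le M$,*

$$\lambda_{m_0+j}=\lambda_{m_0}+vj+O\Big(\frac{1+j^2}K\Big),\qquad v=\frac1{s^2}\Big(\frac{t^2}2+\frac i{Kt}\Big)+o\Big(\frac1{Kt}\Big).$$

*(b) For $j\notin q\mathbb Z$ with $|j|\le M$, $|\lambda_{m_0+j}|\gtrsim1$.*

*(c) For $\big||m|-m_0\big|>M$, $|\lambda_m|\gtrsim\gamma(1+|m|/K)$.*

*Proof.* If $|\lambda_m(k)|\le\gamma$, integrate (8) vertically from $k$ to the real axis, where $L_m$ is real. This gives

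$$\operatorname{Im}\lambda_m(k)=\gamma-\Gamma_m+O(\gamma^2),\qquad \Gamma_m=\frac{\operatorname{Im}N_m(\operatorname{Re}k)}{s^2K}.$$

By (F3), $\Gamma_m$ decreases with $|m|$. By (F2), $\Gamma_m\sim s^{-2}\sqrt{1-m^2/K^2}$ wherever this expression is of order $\gamma$. Taking $m=m_0$ gives the formula for $t$. At $m=m_0\pm M$, $\Gamma_m$ differs from $\gamma$ by a fixed fraction of $\gamma$. Monotonicity and (F1) then give (c).

For real $\nu$ with $|\nu-m_0|\le M$, set $\tilde\Phi(\nu)=\Phi_\nu+(\nu-m_0)\beta$. Then

$$\tilde\Phi'=\beta-\arccos\frac\nu{nk}=O(\gamma^2),\qquad \tilde\Phi''=O(1/K),$$

$$\tilde\Phi'(m_0)=-\frac{t^2}{2s}+O(\gamma^4+1/K).$$

Smallness of $\lambda_{m_0}$ gives $\tan\Phi_{m_0}=O(\gamma)$. Hence $\tilde\Phi$ stays within $O(\gamma+\eta)$ of a multiple of $\pi$. For $j\notin q\mathbb Z$, the angle $j\beta$ is at least $\pi/q$ away from $\pi\mathbb Z$. This proves (b).

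Since $1/\sigma$ is bounded by a negative power of $K$, finitely many Debye terms give $N_m=\tilde N(m)+O(1)$. Here $\tilde N(\nu)=i\sqrt{k^2-\nu^2}\,[1+O(1/\sigma)]$ is analytic for $|\nu-m_0|\le2M$. For $j\in q\mathbb Z$ we then have $\lambda_{m_0+j}=\tilde\lambda(m_0+j)+O(1/K)$, where

$$\tilde\lambda(\nu)=-\frac{\sqrt{n^2k^2-\nu^2}\,\tan\tilde\Phi(\nu)+\tilde N(\nu)}{s^2K}.$$

Cauchy's estimates give $\tilde N'(m_0)=-(i/t)(1+o(1))$ and $\tilde N''=O(1/K\gamma^3)$. Thus $\tilde\lambda''=O(1/K)$. The derivative $v=\tilde\lambda'(m_0)$ has the stated value, because $\gamma^4+1/K=o(1/Kt)$. This proves (a). ∎

*Proof of Theorem 1.* Let $f$ solve (9) with $\|f\|=1$. Since $\|\lambda f\|\lesssim\kappa$, some $m_0\ge0$ has $|\lambda_{m_0}|\lesssim\kappa$. Split $f$ as in (12).

We first derive an equation for the envelopes. By Lemma 4(a), $|\lambda_{m_0+j}|\ge c\gamma^2|j|-C\kappa$ on the retained modes. Hence $\|U_\pm'\|\lesssim\sigma$. Put $Z=\sup|U_+|+\sup|U_-|$, so that $Z\lesssim\sqrt\sigma$. At each radius, $\chi$ is the indicator of an arc, and integration by parts gives

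$$|(\chi U_\pm)_j|\lesssim\frac{Z+|(\chi U_\pm')_j|}{|j|}\qquad(j\ne0). \tag{13}$$

Average (13) over $r$. The part of $VU_\pm$ with $|j|>M$ then has norm at most of order

$$ZM^{-1/2}+\sigma/M\lesssim X,\qquad X=(1+Z)\gamma\eta^{-1/2}.$$

Lemma 1 and Lemma 4(b,c), with (F1) for $|m|\ge2nK$, give

$$\|f^\flat\|\lesssim\kappa+\frac\kappa\gamma\big(X+\|f^\flat\|\big).$$

Therefore

$$\|f^\flat\|\lesssim\eta X=o(1). \tag{14}$$

We also need to bound the quadratic remainder in Lemma 4(a). By (13), (14) and Lemma 1, the sequence $jg_{\pm(m_0+j)}$ with $|j|\le M$ has norm $O(MX)$. For $C\sigma\le|j|\le M$, equation (9) gives

$$|f_{\pm(m_0+j)}|\lesssim\sigma\,|g_{\pm(m_0+j)}|/|j| .$$

For smaller $|j|$ we use $\|U_\pm'\|\lesssim\sigma$. Together these give $\|U_\pm''\|\lesssim\sigma^2+\sigma MX$. Note that $\sigma M/K\asymp\kappa$ and $\sigma^2/K=\eta\gamma^2$.

Put $D=-i\partial_\phi$ and $z=\lambda_{m_0}-\kappa/2$. The retained rows of (9) now read

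$$\Big[\pm vD+z-\frac{\kappa(\phi-T/2)}{2\pi}\Big]U_\pm=E_\pm\qquad(0<\phi<T),$$

$$\|E_\pm\|\lesssim\frac1K+\eta\gamma^2+\kappa X=(1+Z)\,o(\gamma^2).$$

The term $\kappa X$ covers the truncation at $|j|=M$, the coupling between the two senses, the coupling to $f^\flat$, and the error $g-Vf$.

To solve this equation, set

$$\Theta(\phi)=-\frac{\kappa\,\phi(T-\phi)}{4\pi v},\qquad U_\pm=e^{\pm i\Theta}W_\pm .$$

Lemma 4 gives $\operatorname{Im}(1/v)=-4s^2(1+o(1))/Kt^5$. Hence

$$|e^{i\Theta}|^2=\exp[-(a+o(1))\,\phi(T-\phi)], \tag{15}$$

which is bounded above and below. The functions $W_\pm$ are periodic and satisfy $(\pm vD+z)W_\pm=e^{\mp i\Theta}E_\pm$.

Let $j_0\in q\mathbb Z$ minimize $|vj+z|$. Then $|j_0|\lesssim\sigma$, and $|vj+z|\gtrsim\gamma^2|j-j_0|$ for all other $j\in q\mathbb Z$. By Cauchy–Schwarz,

$$W_\pm=c_\pm e^{\pm ij_0\phi}+(1+Z)\,o(1)$$

uniformly. Since $c_\pm=O(1)$, it follows that $Z=O(1)$. The normalization gives $|c_+|+|c_-|\gtrsim1$. The Fourier component at $\pm j_0$ then gives $vj_0+z=o(\gamma^2)$. As $j_0^2/K\lesssim\eta\gamma^2$, we obtain

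$$U_\pm=c_\pm e^{\pm i(j_0\phi+\Theta)}+o(1),\qquad \lambda_{m_0+j_0}(k)=\frac\kappa2+o(\gamma^2). \tag{16}$$

To relate $c_+$ and $c_-$ by the sum rule, we need control of $\psi$ at the notch. Let $d=\|\psi-f^\sharp\|_1$. We have $\|f^\sharp\|_1\lesssim\sigma$ and $\kappa\sigma\asymp\eta^2$, so (10) gives $d\lesssim\|f^\flat\|_1+\eta^2$.

The modes in Lemma 4(b) contribute $O(\kappa\sqrt M)=o(1)$ to $\|f^\flat\|_1$. For the modes in Lemma 4(c),

$$|f_m|\lesssim\frac\eta{1+|m|/K}\cdot\frac1\epsilon\int|(\chi\psi)_m|\,dr .$$

Apply (13) to $f^\sharp$, and the bound $|\chi_j|\lesssim1/(1+|j|)$ to $\psi-f^\sharp$. These modes then contribute

$$O\big(\eta\,[\log K+\sigma M^{-1/2}+d\log K]\big).$$

Since $\eta\log K\to0$ and $\sigma M^{-1/2}\asymp\sqrt\eta$, we conclude that $d=o(1)$.

Thus (11) applies with $F=f^\sharp$. By (16), $F(0)=c_++c_-+o(1)$, and the mean of $F^2$ is $2c_+c_-+o(1)$. Hence

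$$c_+^2+c_-^2=o(1). \tag{17}$$

In particular $|c_+|=|c_-|+o(1)$. By (14), $\|f^\flat\|\lesssim\gamma\sqrt\eta$, so Lemma 3 applies. Equations (15) and (16) now prove (ii).

It remains to locate and count the resonances. By (8), the second relation in (16) places $k$ at

$$k_d-\kappa/2+O(\kappa^2)+o(\gamma^2)=(1-\epsilon/2)k_d+o(\gamma^2)$$

for a zero $k_d$ of $\lambda_{m_0+j_0}$.

Conversely, let $k_d$ be a zero of $\lambda_{m_0}$ in the band. By (8), $\lambda_{m_0}-\kappa/2$ has a simple zero $k_*=(1-\epsilon/2)k_d+o(\gamma^2)$. By Lemma 4, all $|\lambda_m-\kappa/2|\gtrsim\gamma^2$ on a circle $|k-k_*|=c\gamma^2$. Inside it, only the entries $m=\pm m_0$ vanish.

Replace $G$ by $\theta G+(1-\theta)/2$, with $0\le\theta\le1$. The derivation of (16) holds uniformly in $\theta$, with $\theta\Theta$ in place of $\Theta$, in a slightly larger band. So no root lies on the circle. The multiplicity inside is two at $\theta=0$, and hence at $\theta=1$.

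Each of these roots has a one-dimensional kernel. Otherwise some normalized mode would have $c_+=0$, contrary to (17). There is also no Jordan chain. Indeed, (8), Cauchy's estimate for $G$, and $\|\lambda f\|\lesssim\kappa$ give

$$(f,\partial_k(\lambda-\kappa G)f)=-(f,f)+O(\kappa)=-2c_+c_-+o(1)\ne0 .$$

A Jordan chain would force this quantity to vanish, by symmetry. The two resonances are therefore simple and distinct.

For both modes we may take $m_0$ to be the order of $k_d$. Then (16) shows that their clockwise parts agree up to a phase and an $o(1)$ error, and so do their counterclockwise parts. This gives the overlap bound stated after the theorem.

Finally, there are $\asymp K\gamma^2$ integers $m>0$ for which $\Gamma_m$ lies well inside the range of $\gamma$ allowed by (3). For each of them, $\Phi_m$ increases with real $k$ at rate $s+o(1)$. Hence $\tan\Phi_m$ vanishes at a real point $k'$ well inside the window, where $\lambda_m=-i\Gamma_m+o(\gamma)$. By (8), there is a disk resonance at $k'-i\Gamma_m+o(\gamma)$. This proves (i). ∎

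*Proof of Theorem 2.* We first take $K\to\infty$ with $A=\epsilon K^2$ fixed, and then let $A\to\infty$.

By (F2), the zeros of $\lambda_m$ near $k=m/\mu$ satisfy $\tan\Phi_m=-it/s+o(1)$. They are spaced by $\pi/s+o(1)$, and their decay rates tend to $\gamma_0$. Choose a sequence of zeros $k_d$, of order $m_0$, for which $m_0-\mu K$ converges to a real number $\zeta$.

Put $k=k_d+z/K$ with $z$ bounded, and fix $j\in q\mathbb Z$. In passing from $(m_0,k_d)$ to $(m_0+j,k)$, the phase and the refraction cosine change by

$$\Delta\Phi=\frac{sz}K+\frac{j^2/2+j(\zeta+i\mu\gamma_0)}{Ks}\pmod\pi,\qquad \Delta t=-\frac{\mu j}{Kt},$$

up to $o(1/K)$. The first Debye correction to $\lambda_m$ changes only by $O(K^{-2})$. Using $\sec^2\Phi_{m_0}\to(n^2-1)/s^2$, we find that $\lambda$ changes by $-\Delta\Phi/s-i\Delta t/s^2+o(1/K)$. Therefore

$$K\lambda_{m_0+j}\to-z-\frac{j^2+2j(\zeta-ib)}{2s^2}. \tag{18}$$

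For fixed $j\notin q\mathbb Z$ we have $|\lambda_{m_0+j}|\gtrsim1$, since $j\beta\notin\pi\mathbb Z$.

We claim that, for $\big||m|-m_0\big|$ larger than a constant,

$$|\lambda_m|\gtrsim\big||m|-m_0\big|/K. \tag{19}$$

For $|m|\le(1-c)K$, taking the imaginary part of the phase in (F2) gives

$$|\lambda_m|\ge c'\,|\gamma_0(|m|/K)-\gamma_0(\mu)|-C/K .$$

Here $\gamma_0(x)$ denotes $\gamma_0$ with $x$ in place of $\mu$. Since $t/s\le1/n\le4/5$,

$$\frac{d\gamma_0}{dt}=\frac1{s^2}\Big[1-\frac ts\operatorname{artanh}\frac ts\Big]>0 .$$

This proves (19) in that range.

For $(1-c)K\le|m|\le2nK$, suppose that $|\lambda_m|\le c''$. Move $k$ upward by a small fixed $\tau<\gamma_0$. By (8) and (F1), at the new point

$$\frac{\operatorname{Im}L_m}{(n^2-1)K}\le-\tau+O\big(\tau^2+c''+\sqrt c\,\big)+o(1).$$

For small $c$ and $c''$ this is negative, contrary to (7). Larger $|m|$ are covered by (F1), so (19) holds.

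Let $f$ solve (9) with $\|f\|=1$. By (19) and Cauchy–Schwarz, the modes with $\big||m|-m_0\big|>M$ have $\ell^1$ norm $O(AM^{-1/2})$. Let $M\to\infty$ slowly. Along subsequences, the envelopes (12) converge in $\ell^1$, and $\|f^\flat\|_1\to0$. By (18) and Lemma 1, the limits are not both zero and satisfy

$$\Big[\frac{D^2\pm2(\zeta-ib)D}{2s^2}+AV_q\Big]U_\pm=-zU_\pm . \tag{20}$$

This is a Hatano–Nelson operator [12] in the orientation of the polygon. Lemmas 2 and 3 apply, by (10).

Conversely, suppose $z$ is a simple eigenvalue of both operators in (20). Deform $G$ linearly into $\Pi V\Pi$, where $\Pi$ projects onto the retained modes. The same compactness argument excludes roots on a small circle about $z$ throughout the deformation.

At the end of the deformation, the roots inside the circle come from a finite matrix. This matrix approaches the direct sum of the Fourier truncations of (20). The truncations converge in the norm-resolvent sense, because $V_q$ is a bounded perturbation of a diagonal operator with compact resolvent. Hence exactly two resonances, counted with multiplicity, converge to $z$.

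To solve (20), put

$$U_\pm=e^{\mp(i\zeta+b)\phi}Y_\pm,\qquad \hbar^2=\frac\pi{s^2A},\qquad z=-AV_q(E)+\frac{(\zeta-ib)^2}{2s^2}. \tag{21}$$

Then

$$-\hbar^2Y_\pm''+\phi Y_\pm=EY_\pm\qquad(0<\phi<T).$$

Both $Y_\pm$ and $Y_\pm'$ are multiplied by $e^{\pm(i\zeta+b)T}$ over one period. The two multipliers are reciprocal, so the two problems have the same eigenvalues and multiplicities.

The derivative of $\hbar^2Y_+'Y_-'+(E-\phi)Y_+Y_-$ is $-Y_+Y_-$. The products $Y_+Y_-$ and $Y_+'Y_-'$ are periodic. Integration therefore shows that the mean of $U_+U_-$ equals $U_+(0)U_-(0)$. Inserting this in (11) gives

$$U_+(0)^2+U_-(0)^2=0. \tag{22}$$

Now let $\hbar\to0$, with $E=\phi_*+O(\hbar)$. Write

$$Y_\pm\propto\operatorname{Ai}(\xi)+e_\pm\operatorname{Bi}(\xi),\qquad \xi=\hbar^{-2/3}(\phi-E),$$

and let $\xi_0,\xi_T$ be the values of $\xi$ at the two ends. Since $\operatorname{Bi}(\xi_T)$ is exponentially large, the boundary conditions reduce, up to exponentially small terms, to

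$$\operatorname{Ai}'(\xi_0)=\operatorname{Ai}(\xi_0)\,\frac{\operatorname{Bi}'(\xi_T)}{\operatorname{Bi}(\xi_T)} .$$

By the Airy asymptotics [13], this is

$$\tan\Big(\frac{2E^{3/2}}{3\hbar}-\frac\pi4\Big)=\sqrt{\frac{T-E}E}+O(\hbar).$$

Rouché's theorem gives a simple root $E=\phi_*+O(\hbar)$ with $\operatorname{Im}E=O(\hbar^2)$. At this root, the cosine of the argument on the left is bounded away from zero.

The first boundary condition gives $e_\pm=O(\operatorname{Ai}(\xi_0)/\operatorname{Bi}(\xi_T))$. The $\operatorname{Bi}$ term is thus confined to a layer of width $\hbar$ at $\phi=T$. It is negligible both in $L^2$ and at $\phi=0$.

By (22), the coefficients of $\operatorname{Ai}(\xi)$ in $Y_+$ and $Y_-$ have asymptotically equal modulus. The normalized function $|\operatorname{Ai}(\xi)|^2$ converges weakly to a multiple of $(\phi_*-\phi)^{-1/2}$ on $(0,\phi_*)$, and to zero beyond. With (21), this gives (5) and (6). A diagonal sequence in $K$ and $A$ completes the proof. ∎

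In conclusion, quasi-scars exist as exact resonances of the spiral-shaped microcavity. At the critical index, all resonances in the band (3) have the profile (4), whose width is set by the single ratio $\epsilon/\gamma^5$. Below the critical index, the bouncing positions obey (5). In both cases the clockwise and counterclockwise waves have equal strength at the notch, and the chirality builds up along the smooth part of the boundary.

These results are asymptotic, and Theorem 2 is an iterated limit for which we give no rate. They do not cover the parameters $\epsilon=0.1$, $nkR\simeq110$ of [4], where the notch is longer than the internal wavelength. Extending the proof to that case would require control of diffraction at the corners of the notch, and remains open.

---

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[2] H. Cao and J. Wiersig, Rev. Mod. Phys. **87**, 61 (2015).

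[3] G. D. Chern *et al.*, Appl. Phys. Lett. **83**, 1710 (2003).

[4] S.-Y. Lee, S. Rim, J.-W. Ryu, T.-Y. Kwon, M. Choi, and C.-M. Kim, Phys. Rev. Lett. **93**, 164102 (2004); arXiv:nlin/0403025.

[5] C.-M. Kim, S. H. Lee, K. R. Oh, and J. H. Kim, Appl. Phys. Lett. **94**, 231120 (2009).

[6] J.-W. Ryu and S.-Y. Lee, arXiv:1103.2853.

[7] E. G. Altmann, G. Del Magno, and M. Hentschel, Europhys. Lett. **84**, 10008 (2008).

[8] J. Unterhinninghofen, J. Wiersig, and M. Hentschel, Phys. Rev. E **78**, 016201 (2008); C.-H. Yi *et al.*, Phys. Rev. E **91**, 042903 (2015).

[9] J. Wiersig, S. W. Kim, and M. Hentschel, Phys. Rev. A **78**, 053809 (2008).

[10] R. Dubertrand *et al.*, Phys. Rev. A **77**, 013804 (2008); J. Kullig and J. Wiersig, Phys. Rev. A **94**, 043850 (2016).

[11] J.-W. Ryu, Y.-H. Lee, M. Choi, C.-H. Yi, and M. Hentschel, arXiv:2608.29795.

[12] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

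[13] F. W. J. Olver, Phil. Trans. R. Soc. A **247**, 328 (1954); *NIST Digital Library of Mathematical Functions*, §§9.7, 10.9, 10.17, 10.19, 10.20.

[14] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).
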